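# A short proof of the extension theorem for dissipative fields on a discrete core

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavagnari, Savaré and Sodini proved that a dissipative probability vector field, given on a core of empirical measures, determines a unique maximal totally dissipative field on the Wasserstein space. We give a short, self-contained proof of the full theorem, based on one midpoint inequality. The proof also shows that the $N$-particle extensions are nested and gives a one-step formula for the limit field. A brief averaging argument then proves their correspondence between maximal totally dissipative fields and law-invariant maximal dissipative operators.

## 1. Results

### 1.1 Definitions

Let $E$ be a separable real Hilbert space, and let $\mathcal P_2(E)$ be the space of probability measures with finite second moment, with the distance $W_2$. Let $\mathcal P_N(E)$ be the set of measures $\frac1N\sum_{i=1}^N\delta_{x_i}$. Let $\mathcal P_N^{\#}(E)$ be the subset for which the $x_i$ are distinct.

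A *field* (a multivalued probability vector field) is a nonempty set $F\subset\mathcal P_2(E^2)$. The first marginal of $\Phi\in\mathcal P_2(E^2)$ is denoted by $\mu_\Phi$. We put
$$D(F)=\{\mu_\Phi:\Phi\in F\},\qquad F[\mu]=\{\Phi\in F:\mu_\Phi=\mu\}.$$
If $(X,V)$ has law $\Phi$, set $\beta_\Phi(x)=\mathbb E[V\mid X=x]$ and $\operatorname{bar}\Phi=(\mathrm{id},\beta_\Phi)_\sharp\mu_\Phi$. We call $\Phi$ *deterministic* if $\Phi=\operatorname{bar}\Phi$.

Fix $\lambda\in\mathbb R$. For a coupling $\theta$ of $\Phi$ and $\Psi$, consider the inequality
$$\int\langle v-w,x-y\rangle\,d\theta(x,v,y,w)\le\lambda\int|x-y|^2\,d\theta. \tag{1}$$
Write $\Phi\sim\Psi$ if (1) holds for every coupling.

- $F$ is *$\lambda$-dissipative* if any two of its elements satisfy (1) for some coupling whose $(x,y)$-marginal is optimal for $W_2$.
- $F$ is *totally $\lambda$-dissipative* if $\Phi\sim\Psi$ for all $\Phi,\Psi\in F$. Maximality refers to inclusion within this class.

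A subset of $\mathcal P_2(E)$ is *totally convex* if it contains the law of $(1-t)X+tY$, for $0\le t\le1$, whenever it contains the laws of $X$ and $Y$.

Let $\mathfrak N\subset\mathbb N$ be unbounded and directed by divisibility. A *core* is a set $C=\bigcup_{N\in\mathfrak N}C_N$ with two properties:

- $\overline C$ is totally convex.
- Each $C_N$ is nonempty and equals the interior of $\overline C\cap\mathcal P_N^{\#}(E)$ relative to $\mathcal P_N(E)$.

### 1.2 The theorem

**Theorem 1** (Cavagnari–Savaré–Sodini [1, Theorem 8.3]). *Let $C$ be a core and $F$ a field. Assume one of the following:*

*(i) $F$ is $\lambda$-dissipative, $D(F)=C$, and $\dim E\ge2$.*

*(ii) $F$ is totally $\lambda$-dissipative and $C\subset D(F)\subset\overline C$.*

*For $N\in\mathfrak N$, let $\hat F_N$ be the set of $\Phi\in\mathcal P_N(E^2)$ such that $\mu_\Phi\in\overline{C_N}$ and*
$$\int\langle v-\beta_\Psi(y),x-y\rangle\,d\theta(x,v,y)\le\lambda\int|x-y|^2\,d\theta \tag{2}$$
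*for all $\nu\in C_N$, all $\Psi\in F[\nu]$, and all couplings $\theta\in\mathcal P_N(E^3)$ of $\Phi$ and $\nu$. Then, with all indices in $\mathfrak N$:*

1. *Inequality (1) holds for every coupling in $\mathcal P_N(E^4)$ of two elements of $\hat F_N$, and $C_N\subset D(\hat F_N)$.*
2. *Let $\mu\in\overline{C_N}$ and $f\in L^2(\mu;E)$. Then $(\mathrm{id},f)_\sharp\mu\in\hat F_N$ if and only if*
$$\int\langle f(x)-\beta_\Psi(y),x-y\rangle\,d\gamma\le\lambda\int|x-y|^2\,d\gamma$$
*for all $\nu\in C_N$, $\Psi\in F[\nu]$ and couplings $\gamma\in\mathcal P_N(E^2)$ of $\mu,\nu$. It suffices to check this when $\gamma$ is the unique optimal coupling of $\mu,\nu$.*
3. *If $M\mid N$, then $D(\hat F_M)\subset D(\hat F_N)$.*
4. *The field $\hat F_\infty=\bigcup_M\bigcap_{N:\,M\mid N}\hat F_N$ is totally $\lambda$-dissipative, with domain $\bigcup_M D(\hat F_M)\supset C$.*
5. *There is a unique maximal totally $\lambda$-dissipative field $\hat F\supset\hat F_\infty$ with domain in $\overline C$. It consists of all $\Phi$ such that $\mu_\Phi\in\overline C$ and $\Phi\sim\Psi$ for every deterministic $\Psi\in\hat F_\infty$. It is the closure of $\hat F_\infty$ in $\mathcal P_2(E^2)$. For $\mu\in C$, the element of $\hat F[\mu]$ that minimizes $\int|v|^2\,d\Phi$ belongs to $\hat F_\infty$.*

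We deduce Theorem 1 from the following more precise statement.

**Theorem 2.** *Assume (i) or (ii), and define*
$$G=\{\operatorname{bar}\Psi:\Psi\in F,\ \mu_\Psi\in C\},\qquad \hat F=\{\Phi:\mu_\Phi\in\overline C,\ \Phi\sim\Psi\text{ for all }\Psi\in G\}. \tag{3}$$

*(a) $\hat F$ is maximal totally $\lambda$-dissipative and contains $G$.*

*(b) $\hat F_N=\hat F\cap\mathcal P_N(E^2)$ for every $N\in\mathfrak N$, and $\hat F$ is the closure of $\bigcup_N\hat F_N$.*

*(c) It suffices to check (2) when the $(x,y)$-marginal of $\theta$ is the unique optimal coupling of $\mu_\Phi$ and $\nu$.*

### 1.3 Previous work and what is new

The only proof of Theorem 1 that I know is the original one, in [1, Sections 6, 7, 8.1–8.4 and Appendices A.3, B]. It uses:

- the calculus of duality pairings of [2];
- Qi's uniqueness theorem for maximal extensions [12];
- Attouch's description of sections as convex hulls of weak limits [5];
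- local boundedness of monotone operators and the theory of minimal selections [9];
- approximation of couplings by measure-preserving maps [3].

Later work such as [4, 8] builds on the results of [1]. Parker [11] and Bertucci [7, §5.6] treat the related passage from geodesic to total convexity for everywhere finite functionals.

The proof below uses none of the five tools above. Beyond basic Hilbert space and measure theory, it needs only Birkhoff's theorem on doubly stochastic matrices and the finite-dimensional minimax theorem.

The new step is Proposition 7. It shows that the pairs satisfying a certain local inequality, with an error term, form a monotone set. This one statement gives the passage from optimal to arbitrary couplings, uniqueness of the $N$-particle extension, the local test (c), and compatibility between particle numbers. The nesting $\hat F_M\subset\hat F_N$ and formula (3) are not stated in [1]. They show that the intersection in the definition of $\hat F_\infty$ is unnecessary.

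Several ideas are borrowed. The lift to $L^2$ goes back to Lions. From [1] I take the particle operators $B_N$, the optimality of small displacements, the perturbation of an intermediate point to avoid collisions, and the use of resolvents to compare particle numbers. Testing two pairs near their midpoint is the device in Brézis's proof of [9, Proposition 2.7].

Section 5 gives a short proof of the other structural theorem of [1], the Lagrangian correspondence. It is not needed for Theorem 1.

## 2. Elementary facts

The map $(x,v)\mapsto(x,\lambda x-v)$ is a linear involution of $E^2$. Push-forward by it preserves first marginals, $\mathcal P_N(E^2)$ and $W_2$-convergence, and it commutes with $\operatorname{bar}$. It turns (1) into
$$\int\langle v-w,x-y\rangle\,d\theta\ge0,$$
and it acts in the same way on (2). We make this substitution, and say *monotone* in place of $\lambda$-dissipative.

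Let $H=L^2([0,1);E)$. For $a=(x,v)$ and $b=(y,w)$ in $H^2$, put
$$[a,b]=\langle v-w,x-y\rangle_H .$$
A set $A\subset H^2$ is *monotone* if $[a,b]\ge0$ for all $a,b\in A$.

Every measure in $\mathcal P_2(E^k)$ is the law of an element of $H^k$. Hence $\Phi\sim\Psi$ means that
$$q(\Phi,\Psi):=\inf\{[a,b]:\operatorname{law}a=\Phi,\ \operatorname{law}b=\Psi\}\ge0 .$$
In particular, a field $T$ is totally monotone if and only if $\operatorname{lift}T:=\{a\in H^2:\operatorname{law}a\in T\}$ is monotone.

Let $H_N\cong E^N$ be the space of functions that are constant on each interval $[\frac{i-1}N,\frac iN)$, with values $x_1,\dots,x_N$. Permutations $\sigma$ of these intervals act isometrically on $H_N$. The orthogonal projections $\Pi_N$ onto $H_N$ converge strongly to the identity as $N\to\infty$.

**(F1)** *For $x,y\in H_N$ and $a,b\in H_N^2$,*
$$W_2(\operatorname{law}x,\operatorname{law}y)=\min_\sigma\|x-\sigma y\|,\qquad q(\operatorname{law}a,\operatorname{law}b)=\min_\sigma\,[a,\sigma b].$$

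Indeed, couplings of these laws are represented by doubly stochastic matrices. By Birkhoff's theorem, such matrices are convex combinations of permutation matrices.

**(F2)** *The function $q$ is continuous.*

We have $2[a,b]=\|x-w\|^2+\|v-y\|^2-\|x-v\|^2-\|y-w\|^2$. If $\Psi^*$ denotes $\Psi$ with its coordinates exchanged, this gives
$$2q(\Phi,\Psi)=W_2^2(\Phi,\Psi^*)-\int|x-v|^2\,d\Phi-\int|y-w|^2\,d\Psi .$$

**(F3)** *If $\Phi\sim\Psi$, then $\operatorname{bar}\Phi\sim\Psi$.*

Given a coupling $(X,\beta_\Phi(X),Y,W)$, adjoin a variable $V$ such that $(X,V)$ has law $\Phi$ and $V$ is conditionally independent of $(Y,W)$ given $X$. Then
$$\mathbb E\langle\beta_\Phi(X)-W,X-Y\rangle=\mathbb E\langle V-W,X-Y\rangle\ge0.$$

**(F4)** *If $K\subset H$ is closed and convex, and membership in $K$ depends only on the law, then $\Pi_NK\subset K$.*

Let $R_s$ rotate each of the $N$ intervals cyclically by $s/N$. For $x\in K$ we have $x\circ R_s\in K$. By Fubini's theorem, $\langle u,\Pi_Nx\rangle=\int_0^1\langle u,x\circ R_s\rangle\,ds$ for all $u\in H$. So $\Pi_Nx$ lies in every closed half-space containing $K$.

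The last two facts are classical results of Minty and Debrunner–Flor; see [9, Chapter II]. Call $x+v$ the *sum* of the pair $(x,v)$.

**(F5)** *An element of a monotone set $A\subset H^2$ is determined by its sum. If the sums are dense in $H$, then $\overline A$ is maximal monotone.*

On $A$ we have
$$\|x-y\|^2+\|v-w\|^2\le\|(x+v)-(y+w)\|^2.$$
This proves the first claim. If the sums are dense, it also shows that every $z\in H$ is the sum of an element of the monotone set $\overline A$. By the first claim, no monotone set can strictly contain $\overline A$.

**(F6)** *Let $K$ be a closed convex subset of a Hilbert space $\mathcal H$, and let $B\subset K\times\mathcal H$ be nonempty and monotone. For every $z\in\mathcal H$ there is $x\in K$ with $[(x,z-x),b]\ge0$ for all $b\in B$.*

Each inequality confines $x$ to a closed ball. By weak compactness, it suffices to treat finitely many $b_i=(y_i,w_i)$. For $x$ in the convex hull of the $y_i$ and a probability vector $\alpha$, consider $\sum_i\alpha_i[(x,z-x),b_i]$. This is concave in $x$ and linear in $\alpha$. At $x=\sum_i\alpha_iy_i$ it equals $\frac12\sum_{i,j}\alpha_i\alpha_j[b_i,b_j]\ge0$. The minimax theorem gives one $x$ for which it is nonnegative for all $\alpha$.

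## 3. The particle operators

Assume (i) or (ii). In Sections 3 and 4, all particle numbers belong to $\mathfrak N$.

The set $K=\{x\in H:\operatorname{law}x\in\overline C\}$ is closed and convex. Put $K_N=K\cap H_N$, and let $U_N$ be its interior in $H_N$. Set
$$\Delta_N=\{x\in H_N:x_i=x_j\text{ for some }i\ne j\},\qquad O_N=U_N\setminus\Delta_N .$$

Call a subset of $H_N$ *thin* if it is a finite union of proper closed linear subspaces. Thin sets are closed and nowhere dense. The set $\Delta_N$ is thin, since the existence of a core forces $E\neq\{0\}$.

By (F1), the map $\operatorname{law}:H_N\to\mathcal P_N(E)$ is continuous, open and onto, and $\mathcal P_N(E)$ is complete, hence closed in $\mathcal P_2(E)$. The definition of a core therefore says that $O_N$ is the preimage of $C_N$. In particular $U_N\ne\emptyset$, so by convexity $O_N$ is dense in $K_N$. Thus $K_N$ is the preimage of $\overline{C_N}$.

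A line that is not contained in a subspace meets it at most once. Together with convexity, this gives:

**(L)** *Let $S\supset\Delta_N$ be thin, $x\in K_N$ and $y\in U_N\setminus S$. Then $x+t(y-x)\in O_N\setminus S$ for all but finitely many $t\in(0,1]$.*

Define
$$B_N=\{(y,\beta_\Psi\circ y):y\in O_N,\ \Psi\in F[\operatorname{law}y]\},$$
$$A_N=\{a\in K_N\times H_N:[a,b]\ge0\text{ for all }b\in B_N\}.$$
Both sets are invariant under permutations. Every point of $O_N$ is the first component of an element of $B_N$, and $G=\bigcup_N\operatorname{law}(B_N)$.

For $a=(x,v)\in H_N^2$, the measures in $\mathcal P_N(E^3)$ with $(x,v)$-marginal $\operatorname{law}a$ are exactly the laws of $(x,v,y)$ with $y\in H_N$. So the definition of $\hat F_N$ reads
$$\operatorname{law}a\in\hat F_N\iff a\in A_N. \tag{4}$$

In case (ii), applying (F3) twice shows that $G$ is totally monotone. Thus in that case $\bigcup_NB_N$ is monotone.

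### 3.1 A local inequality

**Lemma 3.** *Let $x\in H_N$. If $y\in H_N$ is close enough to $x$, then $\operatorname{law}(x,y)$ is the unique optimal coupling of its marginals.*

*Proof.* For $y$ close to $x$, each $y_i$ has a unique nearest point $r(y_i)$ in the set $\{x_1,\dots,x_N\}$, namely $x_i$. Any coupling $(X,Y)$ of the two laws satisfies $|X-Y|\ge|r(Y)-Y|$, with equality only where $X=r(Y)$. ∎

For $M\mid N$, let $L_{M,N}$ be the set of $a=(x,v)\in K_M\times H_M$ for which there is a constant $c\ge0$ such that
$$[a,b]\ge-c\,\|y-\Pi_My\| \tag{5}$$
for all $b=(y,w)\in B_N$ with $y$ close enough to $x$. The right side vanishes when $M=N$.

**Lemma 4.** *If $M\mid N$, then $B_M\subset L_{M,N}$.*

*Proof.* In case (ii), take $c=0$.

In case (i), let $a=(x,\beta_\Phi\circ x)\in B_M$ and $b=(y,\beta_\Psi\circ y)\in B_N$, with $y$ as close to $x$ as Lemma 3 requires. By hypothesis and Lemma 3, there is a coupling $(X,V,Y,W)$ of $\Phi$ and $\Psi$ with
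$$\operatorname{law}(X,Y)=\operatorname{law}(x,y),\qquad \mathbb E\langle V-W,X-Y\rangle\ge0 .$$
Since $y$ has $N$ distinct values, $X$ is a function of $Y$. We may therefore replace $W$ by $\beta_\Psi(Y)$ in this inequality. Writing $Z=V-\beta_\Phi(X)$, we obtain
$$0\le[a,b]+\mathbb E\langle Z,X-Y\rangle .$$
Since $x$ has $M$ distinct values, $\Pi_My=g\circ x$ for some function $g$. Because $\mathbb E[Z\mid X]=0$,
$$\mathbb E\langle Z,X-Y\rangle=\mathbb E\langle Z,g(X)-Y\rangle\le(\mathbb E|Z|^2)^{1/2}\,\|\Pi_My-y\| .$$
The constant $c=(\mathbb E|Z|^2)^{1/2}$ depends only on $\Phi$. ∎

### 3.2 Segments and midpoints

The next lemma is the only place where the hypothesis $\dim E\ge2$ is used.

**Lemma 5.** *For each $x\in K_N$ there is a thin set $S(x)\supset\Delta_N$ with the following property. If $(y,w)\in B_N$, $y\notin S(x)$, $0<t<1$ and $(x+t(y-x),w')\in B_N$, then*
$$\langle w',y-x\rangle\le\langle w,y-x\rangle .$$

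*Proof.* In case (ii), $B_N$ is monotone, so $S(x)=\Delta_N$ works.

In case (i), take
$$S(x)=\bigcup_{i<j}\{y\in H_N:y_i-y_j\in\mathbb R\,(x_i-x_j)\}.$$
This set is thin because $\dim E\ge2$. For $y\in U_N\setminus S(x)$, every point $y_s=x+s(y-x)$ with $0<s\le1$ has distinct coordinates, and so lies in $O_N$.

Choose $(y_s,w_s)\in B_N$ with $w_t=w'$ and $w_1=w$, and put $h(s)=\langle w_s,y-x\rangle$. Lemma 4 with $M=N$ shows that, for each $s$,
$$(s'-s)\big(h(s')-h(s)\big)\ge0\quad\text{for all $s'$ close to $s$.}$$
Let $r=\sup\{s\in[t,1]:h(s)\ge h(t)\}$. The displayed property at $s=r$ gives first $h(r)\ge h(t)$, and then $r=1$. ∎

**Lemma 6 (midpoint inequality).** *Let $a_1=(x_1,v_1)$ and $a_2=(x_2,v_2)$ belong to $K\times H$, and put $m=\frac12(x_1+x_2)$. Let $S\subset H_N$ be thin. Then there are $b_t=(y_t,w_t)\in B_N$, for small $t>0$, such that $y_t\notin S$, $y_t\to\Pi_Nm$ as $t\downarrow0$, and*
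$$\limsup_{t\downarrow0}\big([a_1,b_t]+[a_2,b_t]\big)\le\tfrac12[a_1,a_2]+\langle v_1+v_2,\,m-\Pi_Nm\rangle .$$

*Proof.* By (F4), $m'=\Pi_Nm$ lies in $K_N$. Choose $(p,u)\in B_N$ with $p\notin S\cup S(m')$, and put $y_t=m'+t(p-m')$. By (L), $y_t\in O_N\setminus S$ for small $t>0$. Choose any $b_t=(y_t,w_t)\in B_N$.

Expanding the scalar products gives
$$[a_1,b_t]+[a_2,b_t]=\tfrac12[a_1,a_2]+\langle v_1+v_2,m-y_t\rangle+2\langle w_t,y_t-m\rangle .$$
Since $w_t\in H_N$, we may replace $m$ by $m'$ in the last term. By Lemma 5,
$$\langle w_t,y_t-m'\rangle=t\langle w_t,p-m'\rangle\le t\langle u,p-m'\rangle .$$
Let $t\downarrow0$. ∎

### 3.3 The key step

**Proposition 7.** *If $M\mid N$, then $L_{M,N}$ is monotone.*

*Proof.* Let $a=(x,v)\in L_{M,N}$. We first show that (5) holds for every $b=(y,w)\in B_N$ with $y\notin S(x)$, however far $y$ is from $x$.

By (L), for small $t>0$ there is $b_t=(y_t,w_t)\in B_N$ with $y_t=x+t(y-x)$. Using Lemma 5, then (5), then $x\in H_M$, we get
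$$t\,[a,b]\ \ge\ t\langle w_t-v,y-x\rangle=[a,b_t]\ \ge\ -c\,\|y_t-\Pi_My_t\|=-ct\,\|y-\Pi_My\| .$$
Dividing by $t$ proves the claim.

Now let $a_1,a_2\in L_{M,N}$, and apply Lemma 6 with $S=S(x_1)\cup S(x_2)$. Here $m\in H_M\subset H_N$, so the points $y_t$ of that lemma converge to $m$, and $\|y_t-\Pi_My_t\|\to0$. By the claim,
$$0\le\limsup_{t\downarrow0}\big([a_1,b_t]+[a_2,b_t]\big)\le\tfrac12[a_1,a_2].\qquad∎$$

**Corollary 8.** *The set $A_N$ is monotone, contains $B_N$, and equals $L_{N,N}$. If $M\mid N$, then $A_M\subset A_N$.*

*Proof.* By definition, $A_N\cap H_M^2\subset L_{M,N}$. Since $L_{M,N}$ is monotone and contains $B_M$, it is contained in $A_M$. Thus
$$A_N\cap H_M^2\subset L_{M,N}\subset A_M . \tag{6}$$
The case $M=N$ proves the first sentence.

Let $a\in A_M$ have sum $z$. By (F6) applied in $H_N$, there is $a'\in A_N$ with the same sum. Let $\sigma$ permute the $N$ small intervals within each of the $M$ large ones. Then $\sigma a'\in A_N$ has sum $\sigma z=z$, so $\sigma a'=a'$ by (F5). As this holds for all such $\sigma$, we have $a'\in H_M^2$. By (6), $a'\in A_M$. By (F5) again, $a=a'\in A_N$. ∎

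## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 2

*Step 1: $\hat F$ is totally monotone.* Let $a_1,a_2\in\operatorname{lift}\hat F$. By (3), $[a_i,b]\ge0$ for every $b\in B_N$ and every $N$. Lemma 6, with $S=\Delta_N$, gives
$$0\le\tfrac12[a_1,a_2]+\langle v_1+v_2,m-\Pi_Nm\rangle .$$
Letting $N\to\infty$ yields $[a_1,a_2]\ge0$.

*Step 2: $\hat F_N=\hat F\cap\mathcal P_N(E^2)$ and $G\subset\hat F$.* The inclusion $\hat F\cap\mathcal P_N(E^2)\subset\hat F_N$ is immediate from (3) and (4).

Conversely, let $a\in A_N$, and let $b\in B_M$ for any $M$. Choose a common multiple $R\in\mathfrak N$ of $M$ and $N$. By Corollary 8, both $a$ and $b$ lie in $A_R$, which is monotone and invariant under permutations. By (F1), $\operatorname{law}a\sim\operatorname{law}b$. Hence $\operatorname{law}a\in\hat F$. Since $B_N\subset A_N$, this also shows that $G\subset\hat F$.

*Step 3: maximality and density.* By (F2), $\hat F$ is closed. So $\operatorname{lift}\hat F$ is a closed monotone set containing $\bigcup_NA_N$. By (F6), the sums of the elements of $\bigcup_NA_N$ fill the dense set $\bigcup_NH_N$. By (F5), the closure of $\bigcup_NA_N$ is maximal monotone. Therefore
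$$\operatorname{lift}\hat F=\overline{\textstyle\bigcup_NA_N},\quad\text{and this set is maximal monotone.} \tag{7}$$
It follows that $\hat F$ is maximal and is the closure of $\bigcup_N\hat F_N$. This proves (a) and (b).

*Step 4: the local test.* Suppose that $a\in K_N\times H_N$ and that $\operatorname{law}a$ passes the test in (c). By Lemma 3, $a\in L_{N,N}$. By Corollary 8 and (4), $\operatorname{law}a\in\hat F_N$. ∎

### Proof of Theorem 1

We return to the original variables. By Theorem 2(b), $\hat F_M\subset\hat F_N$ whenever $M\mid N$. Hence
$$G\subset\hat F_\infty=\bigcup_N\hat F_N\subset\hat F .$$
Also, $\operatorname{bar}\Psi\in\hat F_N$ whenever $\Psi\in F$ and $\mu_\Psi\in C_N$. Together with Theorem 2(a), this proves items 1, 3 and 4. Item 2 is the definition of $\hat F_N$ and Theorem 2(c), applied to $\Phi=(\mathrm{id},f)_\sharp\mu$.

For item 5, Theorem 2 gives existence and the description of $\hat F$ as a closure. Any totally $\lambda$-dissipative extension of $\hat F_\infty$ with domain in $\overline C$ contains $G$, so it lies in $\hat F$ by (3). This proves uniqueness. The set of deterministic elements of $\hat F_\infty$ lies between $G$ and $\hat F$, so testing against it also characterizes $\hat F$.

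Finally, let $\mu\in C_N$ and fix $x\in O_N$ with law $\mu$. Since $x$ is a step function, every $\Phi$ with first marginal $\mu$ is the law of $(x,v)$ for some $v\in H$. The set of $v$ with $\operatorname{law}(x,v)\in\hat F$ is nonempty. By the maximality in (7), it is an intersection of closed half-spaces, so it has a unique element of least norm.

Thus $\int|v|^2\,d\Phi$ has a unique minimizer $\Phi^\circ$ in $\hat F[\mu]$. By (F3) and (3), $\operatorname{bar}\Phi^\circ\in\hat F[\mu]$. Jensen's inequality then forces $\Phi^\circ=\operatorname{bar}\Phi^\circ$. Hence
$$\Phi^\circ\in\hat F\cap\mathcal P_N(E^2)=\hat F_N\subset\hat F_\infty.\qquad∎$$

### Two consequences

In case (i), the barycentric projection $G$ of $F$ is totally $\lambda$-dissipative. In particular, $F$ itself is totally $\lambda$-dissipative if its elements are deterministic. This is the first assertion of [1, Theorem 8.6].

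In case (ii), (F3) and (3) show that $\hat F$ contains every totally $\lambda$-dissipative extension of $F$ with domain in $\overline C$, including $F$ itself. So $\hat F$ is the unique maximal one. This is [1, Theorem 8.5].

## 5. The Lagrangian correspondence

A set $A\subset H^2$ is *$\lambda$-dissipative* if $[a,b]\le\lambda\|x-y\|^2$ for all $a=(x,v)$ and $b=(y,w)$ in $A$. It is *law invariant* if it is the lift of a field. Every nonatomic standard Borel probability space is isomorphic to $[0,1)$, so our choice of $H$ loses no generality.

**Theorem 9** ([1, Proposition 3.10 and Theorem 3.12]).

1. *Let $B\subset H^2$ be nonempty, $\lambda$-dissipative, and invariant under measure-preserving isomorphisms of $[0,1)$. Let $K$ be the closed convex hull of its domain $\{x:(x,v)\in B\}$. Then $B$ has a law-invariant maximal $\lambda$-dissipative extension with domain in $K$.*
2. *The map $T\mapsto\operatorname{lift}T$ is a bijection from totally $\lambda$-dissipative fields onto law-invariant $\lambda$-dissipative sets. The field $T$ is maximal if and only if $\operatorname{lift}T$ is maximal among all $\lambda$-dissipative sets.*
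3. *A totally $\lambda$-dissipative field with domain in a closed totally convex set has a maximal totally $\lambda$-dissipative extension with domain in that set.*

The proof in [1] relies on [3]. That paper treats general groups of isometries, using Fitzpatrick functions and the kernel averages of Bauschke and Wang [6]. Here it suffices to average over finite groups. Averaging is a standard way to obtain equivariant Lipschitz extensions for amenable groups; compare [10, §3.3].

*Proof.* As in Section 2, we reduce to the monotone case.

For item 1, let $\mathcal J$ be the set of maps $J:H\to K$ such that
$$\|Jz-Jz'\|^2\le\langle Jz-Jz',z-z'\rangle\quad(z,z'\in H),\qquad J(x+v)=x\quad((x,v)\in B).$$
These conditions say that $A_J=\{(Jz,z-Jz):z\in H\}$ is monotone and contains $B$. Each such $J$ is $1$-Lipschitz, so $A_J$ is closed, and it is maximal monotone by (F5).

The set $\mathcal J$ is nonempty. Indeed, by Zorn's lemma, extend $B$ to a set that is maximal among monotone subsets of $K\times H$. By (F5) and (F6), this set has the form $A_J$.

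The first condition confines $Jz-Jz'$ to a closed ball, and the second fixes at least one value of $J$. Hence $\mathcal J$ is convex and, by Tychonoff's theorem, compact for pointwise weak convergence.

Let $N$ range over the powers of $2$. Let $\Gamma_N$ be the finite group of isometries of $H$ obtained by permuting the $N$ intervals by translations. These groups increase with $N$. For $J\in\mathcal J$, the average
$$\frac1{|\Gamma_N|}\sum_{g\in\Gamma_N}g^{-1}Jg$$
belongs to $\mathcal J$ and commutes with $\Gamma_N$. Commuting with $\Gamma_N$ is a closed condition. By compactness, some $J\in\mathcal J$ commutes with every $\Gamma_N$. We show that $A=A_J$ is law invariant.

Let $z\in H_N$ and $N'>N$. If $g\in\Gamma_{N'}$ preserves each of the $N$ large intervals, then $g$ fixes $z$. Hence it fixes $Jz$ and $\Pi_{N'}Jz$. It follows that $\Pi_{N'}Jz\in H_N$. Letting $N'\to\infty$ gives $Jz\in H_N$.

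Since $J$ is continuous, the increasing union of the sets $A\cap H_N^2$ is therefore dense in $A$. Each of these sets is monotone and invariant under permutations. By (F1) and (F2), the closure $T$ of $\bigcup_N\operatorname{law}(A\cap H_N^2)$ is totally monotone. So $\operatorname{lift}T$ is a monotone set containing $A$, and maximality gives $A=\operatorname{lift}T$.

For item 2, the map $T\mapsto\operatorname{lift}T$ is injective and preserves and reflects inclusion. By Section 2, $T$ is totally monotone exactly when its lift is monotone. This gives the bijection, and shows that $T$ is maximal if its lift is. Conversely, suppose that $T$ is maximal. By item 1, $\operatorname{lift}T$ has a maximal monotone extension of the form $\operatorname{lift}T'$. Then $T'\supset T$, so $T'=T$.

For item 3, apply item 1 to the lift of the field. The elements of $H$ whose law lies in a given closed totally convex set form a closed convex set, which therefore contains $K$. ∎
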